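\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\newcommand{\La}{\mathcal L}

\begin{document}
\begin{center}
{\Large\bf The averaged Renyi entropy and the power law\\ for complex systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a Hamiltonian $H_i\sim Ci^\kappa$, Bashkirov proposed that an unknown Renyi parameter be set equal to $q_c=1/(1+\kappa)$, which gives a power law with the exponent $-(1+\kappa)$. That law has infinite mean energy, and at $q=q_c$ the actual maximizer collapses onto the ground level as the number of states $W$ grows. Can the power law be obtained from the maximum entropy principle (MEP) at all? We apply MEP to the Renyi entropy averaged over an arbitrary distribution of $q$. This is the general form of an additive entropy that does not decrease under mixing. As $W\to\infty$, the orders $q\le q_c$ send a definite part of the energy to infinity and then drop out, and the lowest remaining order fixes the tail. Hence the exponent $-(1+\kappa)$ appears without tuning whenever $q$ has a positive continuous density near $q_c$. The power is multiplied by $(\ln i)^{-2}$ for $\kappa>1$, by $(\ln i)^{-2}(\ln\ln i)^{-1}$ for $\kappa=1$, and by $(\ln i)^{-1-1/\kappa}$ for $\kappa<1$. We find the amplitudes, extend these formulas to regularly varying distributions of $q$, and generalize the relation $\beta=1/(\kappa U)$ between the Lagrange multiplier and the mean energy.
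\end{abstract}

\section{Introduction}

A system with $W$ equally probable states has the Boltzmann entropy $\ln W$ (we put $k_B=1$). For unequal probabilities the usual measure is the Gibbs--Shannon entropy $S_1(p)=-\sum_ip_i\ln p_i$. The maximum entropy principle (MEP) of Jaynes \cite{Jaynes} selects the distribution of greatest entropy under the conditions
\begin{equation}\label{con}
\sum_{i=1}^Wp_i=1,\qquad \langle H\rangle_p\equiv\sum_{i=1}^WH_ip_i=U .
\end{equation}
With $S_1$ the outcome is exponential in the energy, whereas complex systems often show power laws. A standard remedy is the Renyi entropy \cite{Renyi}
\begin{equation}
S_q(p)=\frac{\ln Z_q(p)}{1-q},\qquad Z_q(p)=\sum_ip_i^q .
\end{equation}

Bashkirov \cite{B1,B2} interpreted $S_q$ as a ``free entropy'' and applied MEP to it for a power-law Hamiltonian. We take such a Hamiltonian in the form
\begin{equation}\label{ham}
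0<H_1\le H_2\le\dots,\qquad H_i\sim Ci^\kappa,\qquad \kappa>0,\qquad U>H_1,
\end{equation}
and write
\[
q_c=\frac1{1+\kappa},\qquad \theta=1-q_c=\frac\kappa{1+\kappa}.
\]
Replacing sums by integrals, he found the Lagrange multiplier $\beta=1/(\kappa U)$ for $q>q_c$. He then argued that an unknown $q$ should be given the value $q_c$, at which the distribution becomes $p_i\propto i^{-(1+\kappa)}$. This law violates (\ref{con}) in the limit $W\to\infty$, since its mean energy diverges. In \cite{B2} the difficulty is avoided by shifting $q$ slightly above $q_c$, with the shift left as a free parameter.

For one fixed order $q>q_c$ the problem is well understood. The sharp inequalities are due to Lutwak, Yang and Zhang \cite{LYZ}; see \cite{BL} for general constraints, \cite{Rioul} for discrete variables, and \cite{IPT} for a recent extension to entropies of trace form. At $q=q_c$ there is Arikan's inequality \cite{Arikan}, whose constant deteriorates as a power of $\ln W$. None of these results gives a limiting maximizer with the exponent $-(1+\kappa)$. We show in Sec.~4 that no single Renyi entropy can do so.

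Here we keep the uncertainty of $q$ in the entropy itself. We obtain the limit of the maximizers (Theorem 1), the multiplier $\beta$ (Theorem 2), the exponent of the tail (Theorem 3), and its exact asymptotics at the critical exponent (Theorem 4). Each theorem is stated at the end of its proof.

\section{Additive entropies and the averaged Renyi entropy}

Let our knowledge of $q$ be described by a probability measure $\mu$, and put
\begin{equation}\label{Smu}
S_\mu(p)=\int S_q(p)\,\mu(dq).
\end{equation}
This form is forced by general requirements. Suppose that a nonnegative function of finite distributions is unchanged by relabelling states or adding empty ones, does not decrease under doubly stochastic maps, is additive for independent systems, and equals $\ln2$ for a fair coin. Then it has the form (\ref{Smu}) for some $\mu$ on $[0,\infty]$. This follows from the work of Mu, Pomatto, Strack and Tamuz \cite{MPST} and of Gour and Tomamichel \cite{GT}, and is stated as Proposition II.4 in \cite{RHT}. A distribution of $q$ was used earlier by Tsekouras and Tsallis \cite{TT} to construct a different functional, which generalizes the Tsallis entropy.

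We leave out the end orders $0$ and $\infty$. Throughout, $\mu$ is a probability measure on $(0,\infty)$ with $\mu((q_c,1))>0$. Three of its characteristics will matter:
\begin{gather*}
q_*=\inf\{q>q_c:\ \mu((q_c,q])>0\}\in[q_c,1),\\
\gamma=\int_{(0,q_c]}\frac q{1-q}\,\mu(dq),\qquad \mu_+=\mu((q_c,\infty)).
\end{gather*}
Fix any $q_1\in(q_*,1)$. The letter $c$ denotes positive constants that may depend on $H,U,\mu,q_1$ but not on $W$. We write $f\asymp g$ if $c^{-1}g\le f\le cg$.

Let $K$ be the set of distributions on $\{1,2,\dots\}$ with $\langle H\rangle_p\le U$. Since $\sum_{i>N}p_i\le U/H_N$, this set is compact in $\ell^1$, and on it $p_{\max}=\max_ip_i\ge c^{-1}$. For $q_c<q<1$, H\"older's inequality gives
\[
\sum_{i>N}p_i^q\le U^q\Big(\sum_{i>N}H_i^{-q/(1-q)}\Big)^{1-q},
\]
and the series on the right converges. This also controls the tails of the sums that define $S_q$ for $q\ge1$. Hence $S_q$ is bounded and continuous on $K$ for each $q>q_c$.

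Whenever $Z_q(p)<\infty$, define
\begin{equation}\label{lam}
\lambda_q(y;p)=\frac q{1-q}\Big(\frac{y^{q-1}}{Z_q(p)}-1\Big)
=q\int_0^{\ln(1/y)-S_q(p)}e^{(1-q)s}\,ds ,
\end{equation}
where the second form covers $q=1$. This function strictly decreases in $y$. For positive $p$, the number $\lambda_q(p_i;p)$ equals $\partial S_q/\partial p_i$ up to a term independent of $i$, and
\begin{equation}\label{zero}
\sum_ip_i\lambda_q(p_i;p)=0 .
\end{equation}
Uniformly in $q$, in $p\in K$ and in $0<y\le p_{\max}$, we have
\begin{equation}\label{bd}
-c\le\lambda_q(y;p)\le c/y,\qquad\text{and}\qquad \lambda_q(y;p)\le c\,y^{q_1-1}\ \text{ if }q\ge q_1 .
\end{equation}
For $q\le q_1$ this follows from $Z_q\ge1$. For $q_1\le q\le2$ use $0\le S_q\le S_{q_1}\le c$ and the fact that $\int_0^te^{xs}ds$ increases in both $t$ and $x$. For $q\ge2$ use $y^{q-1}/Z_q\le1/p_{\max}$.

Let $\Lambda(y;p)$ be the integral of $\lambda_q(y;p)$ with respect to $\mu$, and let $\Lambda_+(y;p)$ be the same integral over $q>q_c$ only. Some interval $[q',q_1]$ with $q'>q_c$ has positive measure, and on it $Z_q\le Z_{q'}\le c$. Therefore
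\begin{equation}\label{low}
\Lambda(y;p),\ \Lambda_+(y;p)\ \ge\ c^{-1}y^{q_1-1}-c .
\end{equation}

\section{MEP for the averaged Renyi entropy}

Take $W$ so large that $W^{-1}\sum_{i\le W}H_i>U$. The entropy $S_\mu$ is continuous on the compact set (\ref{con}), so it has a maximizer $p^W$.

All components of $p^W$ are positive. Indeed, let $r$ be a strictly positive distribution satisfying (\ref{con}), and let $p(t)=(1-t)p^W+tr$. By (\ref{bd}) we may differentiate under the integral for $0<t<1$:
\[
\frac d{dt}S_\mu(p(t))=\sum_i(r_i-p_i^W)\,\Lambda(p_i(t);p(t)).
\]
As $t\to0$, the terms with $p_i^W>0$ stay bounded. A term with $p_i^W=0$ would tend to $+\infty$ by (\ref{low}), which contradicts maximality.

Thus the Lagrange equations $\Lambda(p_i^W;p^W)=\alpha_W+\beta_WH_i$ hold. By (\ref{zero}), $\alpha_W=-\beta_WU$, and so
\begin{equation}\label{EL}
\Lambda(p_i^W;p^W)=\beta_W(H_i-U).
\end{equation}
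For a single order this is the equation of the Renyi distribution in \cite{B1}.

If $\beta_W\le0$, then $p_i^W$ is nondecreasing in $i$ and the mean energy exceeds $U$. Hence $\beta_W>0$ and $p_i^W$ is nonincreasing. Putting $i=1$ in (\ref{EL}) and using (\ref{bd}), we get $\beta_W\le c$. Now (\ref{low}) and the inequality $p_i^W\sum_{j\le i}H_j\le U$ give
\begin{equation}\label{fin}
c^{-1}\,i^{-\kappa/(1-q_1)}\le p_i^W\le c\,i^{-(1+\kappa)},\qquad 1\le i\le W .
\end{equation}

Next we show that the low orders drop out. Put
\[
\sigma_W=\int_{(0,q_c]}\frac q{1-q}\,\frac{\mu(dq)}{Z_q(p^W)} .
\]
Their contribution to the left side of (\ref{EL}) lies between $-\gamma+\sigma_W(p_i^W)^{-\theta}$ and $-\gamma+\sigma_W/p_i^W$. The lower bound, with (\ref{bd}), implies $\sigma_W(p_i^W)^{-\theta}\le cH_i$. Since $1/\theta=1+1/\kappa$,
\[
U=\sum_{i\le W}H_ip_i^W\ge c^{-1}\sigma_W^{1/\theta}\sum_{i\le W}H_i^{-1/\kappa}\ge c^{-1}\sigma_W^{1/\theta}\ln W .
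\]
So $\sigma_W\to0$, and by (\ref{fin}) the contribution tends to $-\gamma$ for each fixed $i$.

Take any sequence of $W$ along which $p^W\to p$ in $\ell^1$ and $\beta_W\to\beta$. By (\ref{fin}), all $p_i$ are positive. Dominated convergence, justified by (\ref{bd}), turns (\ref{EL}) into
\[
\Lambda_+(p_i;p)=\gamma+\beta(H_i-U).
\]
The left side tends to infinity with $i$, so $\beta>0$. Multiply by $p_i$, sum over $i$, and use (\ref{zero}). The sum and the integral may be exchanged because $\lambda_q\ge-c$. With $E=\langle H\rangle_p$ we obtain
\begin{equation}\label{lim}
\Lambda_+(p_i;p)=\beta(H_i-E),\qquad E=U-\gamma/\beta .
\end{equation}

Suppose that $\mu$ is carried by $(0,1]$ and that $p\ne p'$ are two such limits, with parameters $\beta,E$ and $\beta',E'$. For $q_c<q<1$, H\"older's inequality gives
\[
\sum_ip_i'p_i^{q-1}/Z_q(p)>\big(Z_q(p')/Z_q(p)\big)^{1/q}.
\]
As $x-1\ge\ln x$, it follows that $\sum_ip_i'\lambda_q(p_i;p)>S_q(p')-S_q(p)$. For $q=1$ this is the Gibbs inequality. Add the same inequality with $p$ and $p'$ exchanged, and integrate over $q>q_c$. By (\ref{lim}),
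\[
0<(\beta-\beta')(E'-E)=-\gamma(\beta-\beta')^2/(\beta\beta'),
\]
which is impossible. We have proved the following.

\medskip\noindent
{\bf Theorem 1.} {\it Every sequence of maximizers $p^W$ with $W\to\infty$ has a subsequence that converges in $\ell^1$. Every limit is a positive, nonincreasing probability distribution satisfying (\ref{lim}) with some $\beta>0$. The orders $q\le q_c$ enter only through the energy $\gamma/\beta$, which escapes to infinity. If $\mu$ is carried by $(0,1]$, the whole sequence converges.}
\medskip

From now on $p$ is any such limit, and we omit it from the arguments of $\Lambda_+$ and $Z_q$.

To find $\beta$, note that (\ref{lam}) gives $\int_0^y[\lambda_q(u)-\lambda_q(y)]\,du=y^q/Z_q$. Hence
\[
\sum_i\int_0^{p_i}[\Lambda_+(u)-\Lambda_+(p_i)]\,du=\mu_+ .
\]
For $p_{j+1}\le u\le p_j$ with $j\ge i$, the integrand lies between $\beta(H_j-H_i)$ and $\beta(H_{j+1}-H_i)$. Summation by parts yields
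\[
\sum_jj(H_{j+1}-H_j)\,p_{j+1}\le\frac{\mu_+}\beta\le\sum_jj(H_{j+1}-H_j)\,p_j .
\]
If $H_j=Cj^\kappa$, then $j(H_{j+1}-H_j)\sim\kappa H_j\sim\kappa H_{j+1}$. So for every $\delta>0$ we have $|\mu_+/\beta-\kappa E|\le\delta E+c_\delta$, with $c_\delta$ independent of $U$. Since $U=E+\gamma/\beta$, it follows that $E\to\infty$ and $\beta E\to\mu_+/\kappa$ as $U\to\infty$.

\medskip\noindent
{\bf Theorem 2.} {\it For $H_i=Ci^\kappa$, as $U\to\infty$,}
\begin{equation}\label{beta}
\beta U\to\gamma+\frac{\mu_+}\kappa,\qquad \frac EU\to\frac{\mu_+}{\mu_++\kappa\gamma}.
\end{equation}

Thus the relation $\beta=1/(\kappa U)$ of \cite{B1,B2} holds at large $U$ exactly when $\mu$ gives no weight to $q<q_c$. For $q$ uniformly distributed on $(0,1)$ it is replaced by $\beta\sim\ln(1+1/\kappa)/U$.

\section{The selected value of the Renyi parameter}

When the fluctuations of a system are known, they can determine $q$, as in the approach of Wilk and Wlodarczyk \cite{Wilk} and in superstatistics \cite{BC}. Without such information, the proposal of \cite{B1} is to take $q=q_c$. Let us first see what a single order $q\le q_c$ gives. The maximizer is the Renyi distribution
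\[
p_i^W=p_1^W\,[1+g_W(H_i-H_1)]^{-1/(1-q)},\qquad g_W>0,\quad p_1^W\ge c^{-1}.
\]
If $g_W$ were bounded along a subsequence, the mean energy would be at least $c^{-1}\sum_{i\le W}H_i^{-q/(1-q)}$, which diverges. Hence $g_W\to\infty$. The excited states keep a power-law shape, but all the probability goes to the ground level.

Now return to the averaged entropy. Put $L_i=\ln(1/p_i)$ and
\begin{equation}\label{Phi}
\Phi(L)=\frac1{\beta C}\int_{(q_c,q_1]}\frac q{1-q}\,\frac{e^{-(q-q_*)L}}{Z_q}\,\mu(dq).
\end{equation}
This is the Laplace transform of a finite measure in the variable $q-q_*$, and the support of that measure begins at $0$. So $\Phi$ is positive and nonincreasing, and $\Phi'/\Phi\to0$ as $L\to\infty$. By (\ref{bd}),
\[
\Lambda_+(e^{-L})=\beta C\,e^{(1-q_*)L}\Phi(L)+O(e^{(1-q_1)L}).
\]
The remainder is negligible because $\ln\Phi(L)=o(L)$. Equation (\ref{lim}) therefore gives
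\begin{equation}\label{tail}
e^{(1-q_*)L_i}\Phi(L_i)\sim i^\kappa,\qquad\text{that is,}\qquad p_i\sim\big(\Phi(L_i)\,i^{-\kappa}\big)^{1/(1-q_*)} .
\end{equation}
The derivative of $(1-q_*)L+\ln\Phi(L)$ tends to $1-q_*$. Consequently, for every $x>0$,
\[
L_i\sim\frac{\kappa\ln i}{1-q_*},\qquad L_{\lfloor xi\rfloor}-L_i\to\frac{\kappa\ln x}{1-q_*}.
\]
Also $\Phi(\infty)>0$ exactly when the measure in (\ref{Phi}) has an atom at $q_*$. Recall finally that $q_1$ in (\ref{fin}) may be taken arbitrarily close to $q_*$.

\medskip\noindent
{\bf Theorem 3.} {\it The limit distribution is $p_i=i^{-\kappa/(1-q_*)}\ell(i)$ with $\ell$ slowly varying. The factor $\ell$ has a positive limit if $q_*>q_c$ and $\mu(\{q_*\})>0$, and otherwise it tends to zero. The exponent equals $-(1+\kappa)$ if and only if $q_*=q_c$. In that case, for every $\delta>0$, the maximizers themselves satisfy
\[
c_\delta^{-1}\,i^{-(1+\kappa)-\delta}\le p_i^W\le c\,i^{-(1+\kappa)}
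\]
for all large $W$ and over the whole range $1\le i\le W$.}
\medskip

A single order $q\in(q_c,1)$ thus gives a steeper law, and a single order $q\le q_c$ gives a collapse. For $q\ge1$ the Renyi distribution is exponential or has finite support. In contrast, any $\mu$ with a positive density near $q_c$ selects the critical exponent, whatever weight it puts on other orders.

\section{The logarithmic factor}

Let $q_*=q_c$, and put
\[
m(t)=\mu((q_c,q_c+t]),\qquad J(L)=\int_1^Lm(1/s)^{1/\kappa}ds .
\]
We assume that $m$ varies regularly at zero with an index $a>0$, that is, $m(xt)/m(t)\to x^a$ as $t\to0$. A positive continuous density near $q_c$ corresponds to $a=1$.

Write $\La f(t)=\int_0^\infty e^{-ts}f(s)\,ds$. Besides the uniform convergence theorem and Potter's bounds, we use these theorems of Karamata \cite[Secs.~1.5, 1.7]{BGT}:
\begin{itemize}
\item If $h$ varies regularly at infinity with index $\nu\ge-1$, then $Lh(L)/\int_1^Lh\to1+\nu$.
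\item If $f\ge0$ and $\int_0^Lf$ varies slowly, then $\La f(1/L)\sim\int_0^Lf$.
\end{itemize}

The difficulty is that $\Phi$ depends on the unknown $Z_q$, which may diverge as $q\to q_c$. So we need a closed system of equations. Let $n(L)$ be the number of states with $L_i\le L$, and put
\[
F(L)=e^{-q_cL}n(L),\qquad G(L)=\int_0^LF,\qquad z(\epsilon)=\frac{Z_{q_c+\epsilon}}{q_c+\epsilon}.
\]
Let $M$ be the image of $\mu(dq)/[\beta C(1-q)]$, $q_c<q\le q_1$, under $\epsilon=q-q_c$. Its distribution function satisfies $M(t)\sim m(t)/(\theta\beta C)$ as $t\to0$. We have $Z_q=q\int_0^\infty e^{-qL}n(L)\,dL$, and (\ref{tail}) gives $n(L)^\kappa\sim e^{\theta L}\Phi(L)$. Therefore
\begin{equation}\label{sys}
z=\La F,\qquad \Phi(L)=\int\frac{e^{-\epsilon L}}{z(\epsilon)}\,M(d\epsilon),\qquad F\sim\Phi^{1/\kappa}.
\end{equation}
By (\ref{tail}), it remains to find $\Phi^{1/\theta}$, since
\begin{equation}\label{pi}
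p_i\sim i^{-(1+\kappa)}\,\Phi(L_i)^{1/\theta},\qquad L_i\sim(1+\kappa)\ln i .
\end{equation}

\paragraph{Order of magnitude.}
The function $F$ is asymptotic to a nonincreasing one. Hence, for large $L$, we have $F(s)\le cG(L)/L$ for all $s\ge L$. This implies $G(xL)\le cxG(L)$ for $x\ge1$, and $z(1/L)\asymp G(L)$. Also $z$ decreases and is bounded away from zero on the support of $M$. It follows that
\begin{equation}\label{zr}
z(1/L)/z(t/L)\le c(1+t),\qquad 0<t\le(q_1-q_c)L .
\end{equation}
Let $M_L$ be the measure with distribution function $M_L(t)=M(t/L)/M(1/L)$. Then $M_L(t)\to t^a$, and Potter's bounds give $M_L(t)\le c(1+t)^{a+1}$. By (\ref{sys}),
\begin{equation}\label{ratio}
\frac{\Phi(L)\,z(1/L)}{M(1/L)}=\int e^{-t}\,\frac{z(1/L)}{z(t/L)}\,M_L(dt).
\end{equation}
The integral is bounded above by (\ref{zr}). Its part over $1<t\le2$ is at least $e^{-2}(2^a-1)+o(1)$. Thus $\Phi\asymp M(1/L)/G$, and so $G^{1/\kappa}G'\asymp m(1/L)^{1/\kappa}$. Integrating, we obtain for large $L$
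\begin{equation}\label{order}
G(L)\asymp J(L)^\theta,\qquad \Phi(L)\asymp m(1/L)\,J(L)^{-\theta}.
\end{equation}

\paragraph{The case $a\ge\kappa$.}
Here $LG'/G\asymp Lm(1/L)^{1/\kappa}/J(L)\to0$, so $G$ varies slowly and $z(1/L)\sim G(L)$. The ratio of the $z$'s in (\ref{ratio}) then tends to $1$ locally uniformly, and
\[
\Phi(L)\sim\Gamma(1+a)\,M(1/L)/G(L).
\]
If $J(\infty)<\infty$, then $G(\infty)=Z_{q_c}/q_c$ is finite, and
\begin{equation}\label{A}
\Phi(L)\sim\frac{\Gamma(1+a)\,m(1/L)}{\kappa\beta CZ_{q_c}} .
\end{equation}
If $J(\infty)=\infty$, which forces $a=\kappa$, we integrate the relation
\[
(G^{1/\theta})'\sim\theta^{-1}[\Gamma(1+a)M(1/L)]^{1/\kappa}
\]
and find
\begin{equation}\label{B}
\Phi(L)^{1/\theta}\sim\frac{\Gamma(1+a)}{\beta C}\,\frac{m(1/L)^{1/\theta}}{J(L)} .
\end{equation}

\paragraph{The case $a<\kappa$.}
Put
\[
b=\frac{\kappa-a}{1+\kappa},\qquad R(L)=\Big(\frac{M(1/L)}L\Big)^\theta .
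\]
Now $J(L)\sim(\theta/b)\,L\,m(1/L)^{1/\kappa}$, and (\ref{order}) reads $\Phi\asymp R$, $G\asymp LR^{1/\kappa}$. The functions $R$ and $LR^{1/\kappa}$ vary regularly with indices $-(a+b)$ and $b$. Rescale by setting
\[
\Phi_T(s)=\frac{\Phi(Ts)}{R(T)},\qquad F_T(s)=\frac{F(Ts)}{R(T)^{1/\kappa}},\qquad z_T(t)=\frac{z(t/T)}{TR(T)^{1/\kappa}} .
\]
Then $z_T=\La F_T$ and $\Phi_T(s)=\int e^{-st}z_T(t)^{-1}M_T(dt)$ exactly.

By Helly's theorem, every sequence $T\to\infty$ has a subsequence along which $\Phi_T\to\varphi$ pointwise, with $\varphi(s)\asymp s^{-(a+b)}$ on all of $(0,\infty)$. Then $F_T\to\varphi^{1/\kappa}$. For each $\delta>0$ and large $T$, the $F_T$ are uniformly bounded on $[\delta,\infty)$, and $\limsup\int_0^\delta F_T\le c\delta^b$. Hence $z_T\to\zeta=\La(\varphi^{1/\kappa})$, and the convergence is locally uniform by monotonicity. By (\ref{zr}), $1/z_T(t)\le c(1+t)$ on the support of $M_T$. So we may pass to the limit in the second equation as well:
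\begin{equation}\label{scal}
\zeta=\La(\varphi^{1/\kappa}),\qquad \varphi=\La(at^{a-1}/\zeta).
\end{equation}
Since $(a+b)/\kappa=1-b$, one solution is
\[
\varphi_0=ks^{-(a+b)},\qquad \zeta_0=k^{1/\kappa}\Gamma(b)\,t^{-b},\qquad k^{1/\theta}=a\Gamma(a+b)/\Gamma(b).
\]
We show that there is no other solution with $\varphi\asymp\varphi_0$.

For $\kappa>1$, the finite number $D=\sup|\ln(\varphi/\varphi_0)|$ satisfies $D\le D/\kappa$ by (\ref{scal}). Hence $D=0$.

For $\kappa\le1$ this contraction fails, but now $a<1$. Put
\[
f=\varphi^{1/\kappa}-\varphi_0^{1/\kappa},\qquad g=\zeta-\zeta_0=\La f,\qquad w=\frac{at^{a-1}}{\zeta\zeta_0}.
\]
Then $\varphi-\varphi_0=-\La(wg)$, and
\[
|f|\le cs^{b-1},\qquad |g|\le ct^{-b},\qquad |g'|\le ct^{-b-1},\qquad w\le ct^{a-1+2b}.
\]
Choose $0<\eta<\min(a,b,1-a)$. Let $\chi(y)=\min(y^\eta,y^{-\eta})$, and let $V(y)=y^{-a}\chi(y)$, which is decreasing. Introduce the weight
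\[
B(s)=s\,\La V(s)=\int_0^\infty(1-e^{-sy})\,|V'(y)|\,dy,\qquad 0<B(s)\le cs^a\chi(s),
\]
and consider
\[
Q=\int_0^\infty Bf\,(\varphi-\varphi_0)\,ds=-\int_0^\infty wg\,\La(Bf)\,dt .
\]
Fubini's theorem applies because $B|f|\,\La(w|g|)\le c\chi(s)/s$ is integrable. The first integrand is nonnegative, and it vanishes only where $\varphi=\varphi_0$.

To bound $Q$ from above we use $x(x-x')\ge\frac12(x^2-x'^2)$, as in the C\'ordoba--C\'ordoba inequality for fractional derivatives \cite{CC}:
\begin{align*}
g(t)\,\La(Bf)(t)&=\int_0^\infty g(t)\,[g(t)-g(t+y)]\,|V'(y)|\,dy\\
&\ge-\frac12\int_0^\infty(g^2)'(t+y)\,V(y)\,dy .
\end{align*}
Multiplying by $w(t)$ and integrating, we get $Q\le\frac12\int_0^\infty(g^2)'(u)P(u)\,du$, where
\[
P(u)=\int_0^uw(t)V(u-t)\,dt=a\int_0^1x^{a-1}(1-x)^{-a}\,\frac{\chi(u(1-x))}{\zeta(ux)\,\zeta_0(ux)}\,dx .
\]
We have $P(u)\le cu^{2b}\chi(u)$. So these integrals converge absolutely, and $g^2P$ vanishes at $0$ and at $\infty$. Moreover $P$ is nondecreasing in $u$. Indeed, $1/\zeta(ux)$ increases, and $\chi(u(1-x))/\zeta_0(ux)$ is proportional to $u^b\chi(u(1-x))$, which increases because $\eta<b$. Integration by parts gives $Q\le-\frac12\int g^2\,dP\le0$. Hence $Q=0$, and $\varphi=\varphi_0$ by continuity.

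All subsequential limits therefore coincide, and $\Phi(T)/R(T)\to k$. In terms of $J$ this says
\begin{equation}\label{Cc}
\Phi(L)^{1/\theta}\sim\frac{a\Gamma(a+b)}{\beta C\,\Gamma(1+b)}\,\frac{m(1/L)^{1/\theta}}{J(L)},
\end{equation}
and (\ref{B}) is the case $b=0$ of the same formula. In every case $\Phi$ varies regularly, so $L_i$ in (\ref{pi}) may be replaced by $(1+\kappa)\ln i$. Together with (\ref{A}), this proves the main result.

\medskip\noindent
{\bf Theorem 4.} {\it Let $m(t)=\mu((q_c,q_c+t])$ be positive for $t>0$ and vary regularly at zero with index $a>0$. Put $L=(1+\kappa)\ln i$.

If $J(\infty)=\infty$, then $Z_{q_c}=\infty$ and, with $b=(\kappa-a)/(1+\kappa)\ge0$,
\[
p_i\sim\frac{a\,\Gamma(a+b)}{\beta C\,\Gamma(1+b)}\;\frac{m(1/L)^{1+1/\kappa}}{J(L)}\;i^{-(1+\kappa)} .
\]
If $J(\infty)<\infty$, then $Z_{q_c}<\infty$ and
\[
p_i\sim\Big(\frac{\Gamma(1+a)\,m(1/L)}{\kappa\beta C\,Z_{q_c}}\Big)^{1+1/\kappa}\,i^{-(1+\kappa)} .
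\]
In particular, if $\mu$ has a continuous density near $q_c$ with value $\rho>0$ at $q_c$, then}
\begin{equation}\label{main}
i^{1+\kappa}p_i\sim
\begin{cases}
\dfrac{(\kappa-1)\,\rho}{\kappa(1+\kappa)^2\beta C}\,\dfrac1{\ln^2i}, & \kappa>1,\\[2.5ex]
\dfrac{\rho}{4\beta C}\,\dfrac1{\ln^2i\;\ln\ln i}, & \kappa=1,\\[2.5ex]
\Big(\dfrac{\rho}{\kappa(1+\kappa)\beta C\,Z_{q_c}\ln i}\Big)^{1+1/\kappa}, & \kappa<1 .
\end{cases}
\end{equation}

In (\ref{main}) the dependence on $i$ is fixed by $\kappa$ alone, and the distribution of $q$ affects only the amplitude. The logarithmic factors make the mean energy finite, which the pure power law could not achieve. These formulas describe the limit $W\to\infty$; for finite $W$ we have only the bounds of Theorem 3.

For impact fragmentation, where \cite{B1} takes $\kappa=2/3$, the law becomes $p_i\sim\mathrm{const}\cdot i^{-5/3}(\ln i)^{-5/2}$.

The Zipf--Pareto case $\kappa=1$ lies exactly on the boundary between the two regimes. Take $H_i=Ci$ and let $q$ be uniformly distributed on $(0,1)$, so that no parameter is adjusted. Then the maximizers converge to a single distribution, and
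\[
p_i\sim\frac1{4\beta C\;i^2\ln^2i\;\ln\ln i}.
\]
By (\ref{beta}), for large $U$ we have $\beta\sim(\ln2)/U$, and this distribution retains the fraction $1/(2\ln2)$ of the energy.

\end{document}
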